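# Rank three bundles with canonical determinant and six sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide, in every genus $g$, whether a general curve carries a stable vector bundle of rank three with canonical determinant and six independent sections. The locus of such bundles has expected dimension $2g-18$. We prove that it is non-empty exactly when $g=9$ or $g\ge 11$, and that it then has a component of the expected dimension. The exception in genus $10$ comes from the Wahl map and from Morin's classification of families of pairwise incident planes. A Petri curve of genus $10$ carries a semistable bundle of this kind if and only if it belongs to the $K3$ divisor.

*MSC numbers:* 14H60, 14H51, 14M15.

## 0 Introduction

Let $C$ be a smooth complex projective curve of genus $g\ge2$. The Brill–Noether locus $B(n,K,k)$ parametrizes stable bundles on $C$ of rank $n$, with determinant $K_C$ and at least $k$ independent sections. Its determinantal description suggests the dimension $(n^2-1)(g-1)-k(k-\chi)$, where $\chi=(2-n)(g-1)$.

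For the canonical determinant this number is too small. Bertram–Feinberg [BF] and Mukai [Mu1] found that in rank two one must add $\binom k2$. The question whether $B(2,K,k)$ is non-empty whenever the corrected number is non-negative has a large literature, see for example [Te]. Osserman [Os] showed that the correction is $\binom kn$ in several cases of higher rank, and Grzegorczyk–Newstead [GN] proposed it in general. In rank three the expected dimension is thus
$$\rho(g,k)=(8-k)(g-1)-k^2+\binom k3 .$$

We will solve the existence problem for $k=6$, where $\rho=2g-18$. This is the first case which belongs properly to rank three. Indeed a bundle generated by $k$ sections gives a map to $\mathrm{Gr}(3,k)\cong\mathrm{Gr}(k-3,k)$, so the cases $k\le5$ lead back to ranks one and two. On the other hand $\rho(g,k)$ grows with $g$ only for $k\le 7$.

The basic example is due to Mukai [Mu2]. A general curve of genus $9$ is a linear section of the Lagrangian Grassmannian $\mathrm{LG}(3,6)$, and the dual tautological bundle gives a point of $B(3,K,6)$. Further examples come from restricting Lazarsfeld–Mukai bundles to curves on $K3$ surfaces; see Lange–Mercat–Newstead [LMN] and Farkas–Ortega [FO]. For $g>9$ that method reaches the general curve only when $g=11$. To our knowledge the problem was open for $g=10$ and for $g\ge12$.

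**Theorem 0.1.** *Let $C$ be a general curve of genus $g\ge2$.*

1. *If $g\le8$ or $g=10$, no semistable bundle of rank $3$ with determinant $K_C$ has six independent sections.*
2. *If $g=9$ or $g\ge11$, then $B(3,K,6)$ has an irreducible component of dimension $2g-18$. This component contains globally generated bundles with $h^0=6$ for which the associated map $C\to\mathrm{Gr}(3,6)$ has image in a Lagrangian Grassmannian.*

Thus the rank three analogue of the Bertram–Feinberg–Mukai prediction is false for $k=6$, and it fails in exactly one genus. The bundles exist when $\rho=0$, disappear when $\rho=2$, and exist from then on.

The usual Brill–Noether number for rank $3$, degree $2g-2$ and six sections is $3g-38$. Hence in genus $12$ we obtain stable bundles with negative Brill–Noether number on the general curve. For $12\le g\le19$ we obtain components of excess dimension.

In genus $10$ we can say which curves carry the bundle. Let $\mathcal K\subset\mathcal M_{10}$ be the closure of the locus of smooth curves which generate the Picard group of a $K3$ surface.

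**Theorem 0.2.** *For a Petri curve $C$ of genus $10$ the following are equivalent.*

1. *$C$ carries a semistable bundle of rank $3$ with determinant $K_C$ and $h^0\ge6$.*
2. *The Wahl map of $C$ is not injective.*
3. *$[C]\in\mathcal K$.*

The equivalence of (2) and (3) is the theorem of Cukierman and Ulmer [CU]. Condition (1) is added to the descriptions of $\mathcal K$ given by Farkas and Popa [FP].

Section 2 contains the results in genus at most $10$. The symplectic form on $\bigwedge^3\mathbb C^6$ attaches to a bundle an element of the kernel of the Wahl map. If that element vanishes, the curve parametrizes pairwise incident planes in $\mathbb P^5$, and Morin's classification [Mo] applies. We use the description of such families through isotropic subspaces of $\bigwedge^3\mathbb C^6$, and Morin's list, in the form given by O'Grady [OG1], [OG2].

In Section 3 we give a criterion for a map defined by holomorphic differentials to survive in every deformation of the curve. It is an instance of Bloch's semiregularity principle [Bl], and it accounts for the correction term $20$.

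In Section 4 we check the criterion for Mukai's curve. We then raise the genus by $2$ or by $3$, attaching a rational quartic or a rational sextic and smoothing. These two steps reach every genus above $9$ except $10$. Attaching rational curves in order to obtain general moduli goes back to Sernesi [Se], and twisting by a component of the special fibre is standard in the theory of limit linear series [EH].

We do not determine whether $B(3,K,6)$ is irreducible, and we do not treat $k=7$.

**Notation and conventions.** We work over $\mathbb C$, and $\mathbb P(W)$ is the space of lines in $W$. The slope of a bundle $E$ on a curve is $\mu(E)$. A *Petri curve* is one for which $H^0(A)\otimes H^0(K\otimes A^{-1})\to H^0(K)$ is injective for every line bundle $A$. A general curve is a Petri curve [Gi].

## 1 Preliminaries

### 1.1 Planes in $\mathbb P^5$

Let $W$ be a vector space of dimension $6$ and put $\Lambda=\bigwedge^3W$. A volume form on $W$ turns the wedge product into a symplectic form $(\,,)$ on $\Lambda$. Let $G=\mathrm{Gr}(3,W)\subset\mathbb P(\Lambda)$, with tautological subbundle $U$.

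The tangent spaces to the affine cone over $G$ form the isotropic subbundle
$$T=\textstyle\bigwedge^2U\wedge W\subset\Lambda\otimes\mathcal O_G .$$
It is an extension of the tangent bundle of $G$, twisted by $\mathcal O(-1)$, by $\mathcal O(-1)$. Hence it has rank $10$ and determinant $\mathcal O(-4)$. Given $f\colon X\to G$ we write
$$E_f=f^*U^\vee,\qquad T_f=f^*T .$$
The bundle $E_f$ is generated by $W^\vee$, and $\det E_f=f^*\mathcal O(1)$.

Two planes of $\mathbb P(W)$ meet if and only if their Plücker vectors are orthogonal.

**Theorem 1.1.1** (Morin [Mo]; see [OG1], [OG2]). *An irreducible closed subset of $G$ parametrizing pairwise incident planes is contained in one of the following families:*

- *(a) the planes through a point;*
- *(b) the planes in a hyperplane;*
- *(c) the planes meeting a fixed plane in at least a line;*
- *(d) one ruling of a smooth quadric;*
- *(e) the tangent planes of a Veronese surface;*
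- *(f) the planes spanned by the conics of a Veronese surface.*

Family (d) is isomorphic to $\mathbb P^3$, and $\mathcal O_G(1)$ restricts to $\mathcal O(2)$ on it. Families (e) and (f) are isomorphic to $\mathbb P^2$, and $\mathcal O_G(1)$ restricts to $\mathcal O(3)$ on them; see [OG2].

### 1.2 The Lagrangian Grassmannian

Fix a symplectic form $\sigma$ on $W$, with inverse $\tau\in\bigwedge^2W$. Then $\Lambda=\Lambda_0\oplus(\tau\wedge W)$, where $\Lambda_0$ is the kernel of contraction with $\sigma$. The Lagrangian Grassmannian $\Sigma=G\cap\mathbb P(\Lambda_0)$ is a sixfold in $\mathbb P^{13}$ with canonical bundle $\mathcal O(-4)$.

Let $T_0\subset\Lambda_0\otimes\mathcal O_\Sigma$ be the rank $7$ bundle of tangent spaces to the cone over $\Sigma$. On $\Sigma$ we have $\tau\in U\wedge W$, and hence $\tau\wedge U\subset T$. Comparing ranks we get
$$T|_\Sigma=T_0\oplus(\tau\wedge U).\tag{1}$$

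**Definition 1.2.1.** Let $U_1,\dots,U_4\in\Sigma$ be pairwise transversal, and write $U_3,U_4$ as graphs of isomorphisms $B_3,B_4\colon U_1\to U_2$. The four points are *in general position* if $B_3^{-1}B_4$ has distinct eigenvalues.

This is a non-empty open condition. Suppose that it holds, and let $e_1,e_2,e_3$ be the eigenvectors of $B_3^{-1}B_4$. The forms $\sigma(\cdot,B_3\,\cdot)$ and $\sigma(\cdot,B_4\,\cdot)$ on $U_1$ are symmetric, so this basis diagonalizes both. Setting $W_j=\langle e_j,B_3e_j\rangle$ we obtain a $\sigma$-orthogonal decomposition
$$W=W_1\oplus W_2\oplus W_3,\qquad U_i=\ell_{i1}\oplus\ell_{i2}\oplus\ell_{i3},\qquad \ell_{ij}\in\mathbb P(W_j).\tag{2}$$
For each $j$ the four points $\ell_{ij}$ are distinct.

### 1.3 Sections on Brill–Noether general curves

A curve of genus $g$ is *Brill–Noether general* if every line bundle with $h^0\ge r+1$ has degree at least
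$$d_r=r+\frac{rg}{r+1}.$$
Petri curves have this property. We will use the following observation of Paranjape and Ramanan [PR].

**Lemma 1.3.1.** *Let $F$ be a bundle of rank $2$ on a curve, with $h^0(F)\ge k\ge2$. Then either $F$ has a line subbundle with $h^0\ge2$, or $h^0(\det F)\ge2k-3$.*

*Proof.* Let $S\subset H^0(F)$ have dimension $k$. If there is no such subbundle, then $\bigwedge^2S\to H^0(\det F)$ kills no non-zero decomposable vector. The decomposable vectors form a cone of dimension $2k-3$. ∎

## 2 Genus at most ten

### 2.1 Outline of the section

We will prove Theorem 0.2 and part (1) of Theorem 0.1. Both follow from three propositions.

**Proposition 2.1.1.** *A Brill–Noether general curve of genus $2\le g\le8$ has no semistable bundle of rank $3$ with determinant $K$ and $h^0\ge6$.*

**Proposition 2.1.2.** *The same holds for a Petri curve of genus $10$ whose Wahl map is injective.*

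**Proposition 2.1.3.** *Every curve in $\mathcal K$ has such a bundle.*

The first is a standard application of the method of [PR], and we dispose of it at once.

*Proof of Proposition 2.1.1.* Let $E$ be such a bundle. Since $\mu(E)=(2g-2)/3<d_1$, no line subbundle of $E$ has two independent sections.

Let $F\subset E$ be a subbundle of rank $2$, and apply Lemma 1.3.1. If $h^0(F)\ge4$ then $\deg F\ge d_4>2\mu(E)$, which is impossible. If $h^0(F)=3$ then $\det F$ and $E/F$ both have three sections. This gives $2g-2\ge2d_2$, that is $g\ge9$.

Therefore any three independent sections of $E$ are independent at the generic point. For a $6$-dimensional $S\subset H^0(E)$, the map $\bigwedge^3S\to H^0(K)$ then kills no non-zero decomposable vector. These form a cone of dimension $10$, so $g\ge10$, a contradiction. ∎

### 2.2 The Wahl map and incident planes

The Wahl map $\Phi\colon\bigwedge^2H^0(K)\to H^0(K^{3})$ is given in a local coordinate by
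$$\Phi(a\,dz\wedge b\,dz)=(ab'-a'b)\,dz^3 .$$

**Claim 2.2.1.** *Let $f\colon C\to G$ satisfy $f^*\mathcal O(1)\cong K(-D)$ with $D\ge0$. If $\Phi$ is injective, the planes $f(x)$, $x\in C$, are pairwise incident.*

*Proof.* The Plücker coordinates of $f$ give an element $p\in\Lambda\otimes H^0(K)$. The skew-symmetric expression $v(x,y)=(p(x),p(y))$ is an element of $\bigwedge^2H^0(K)$. Up to a constant, $\Phi(v)$ is given locally by $(p,p')$. Both $p$ and $p'$ take values in the isotropic bundle $T_f$, so $\Phi(v)=0$. Hence $v=0$. This proves the claim for $x,y$ outside $D$, and incidence is a closed condition. ∎

*Proof of Proposition 2.1.2.* Let $E$ be semistable of rank $3$, with determinant $K$ and $h^0(E)\ge6$. Thus $\mu(E)=6$. A line bundle on $C$ with at least $2$, $3$ or $7$ sections has degree at least $6$, $9$ or $15$ respectively. It follows that

- (i) a subsheaf of $E$ of rank $1$ has $h^0\le2$;
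- (ii) a subsheaf of $E$ of rank $2$ has $h^0\le4$.

Indeed (i) is immediate. By (i) and Lemma 1.3.1, a subsheaf of rank $2$ with five sections would have degree at least $6+9$ or at least $15$, whereas its degree is at most $12$.

Identify $W^\vee$ with a subspace of $H^0(E)$. By (i) and (ii) it generates a subsheaf $E'\subset E$ of rank $3$. So $E'=E_f$ for a map $f\colon C\to G$ with $f^*\mathcal O(1)\cong K(-D)$ and $D\ge0$. By Claim 2.2.1, the image of $f$ lies in one of the families of Theorem 1.1.1.

In case (a), the common point defines a surjection $E'\to\mathcal O_C$ whose kernel has five sections, contradicting (ii). In case (b), a non-zero element of $W^\vee$ vanishes as a section of $E$, which is absurd. In case (c), the three equations of the fixed plane generate a subsheaf of rank $1$, contradicting (i).

In particular $f$ is not constant. In cases (d), (e) and (f) we therefore have $K(-D)\cong A^2$ or $K(-D)\cong A^3$, with $A$ globally generated and non-trivial. Either way $H^0(K\otimes A^{-2})\ne0$. By the base-point-free pencil trick the Petri map of $A$ is not injective, a contradiction. ∎

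### 2.3 Curves on $K3$ surfaces

*Proof of Proposition 2.1.3.* By Langton's semistable reduction [Ln] and semicontinuity of $h^0$, the curves carrying such a bundle form a closed subset of $\mathcal M_{10}$. So we may assume that $C$ generates the Picard group of a $K3$ surface $S$. Then $C$ is Brill–Noether general [La].

Choose a line bundle $A$ of degree $9$ with $h^0(A)=3$. Both $A$ and $K\otimes A^{-1}$ are globally generated, because $C$ has no $g^2_8$. The Lazarsfeld–Mukai bundle of $A$ fits into an exact sequence
$$0\to H^0(A)^\vee\otimes\mathcal O_S\to\mathcal E\to K_C\otimes A^{-1}\to0 .$$
It is globally generated, with $\det\mathcal E=\mathcal O_S(C)$, $h^0(\mathcal E)=6$ and $H^0(\mathcal E^\vee)=0$; see [La].

Let $E=\mathcal E|_C$. The sequence gives $H^0(\mathcal E(-C))=0$, so $H^0(\mathcal E)$ injects into $H^0(E)$. Moreover $E$ is an extension of $K_C\otimes A^{-1}$ by the cokernel of $A^{-1}\to H^0(A)^\vee\otimes\mathcal O_C$. Neither of these bundles has a non-zero map to $\mathcal O_C$. Hence every quotient line bundle of $E$ is globally generated and non-trivial, and so has degree at least $6$.

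It remains to show that a line subbundle $N\subset E$ has degree at most $6$. Suppose that three independent sections of $\mathcal E$ restrict to sections of $N$. Their determinant is a section of $\mathcal O_S(C)$ vanishing twice along $C$, so it is zero. They therefore generate a subsheaf $\mathcal F\subset\mathcal E$ of rank at most $2$.

Both $\mathcal F$ and the torsion-free quotient of $\mathcal E/\mathcal F$ are globally generated and non-trivial. Their first Chern classes are thus effective and non-zero. This contradicts $\operatorname{Pic}S=\mathbb Z\cdot C$.

So $h^0(E/N)\ge4$. By Lemma 1.3.1, either $\deg(E/N)\ge6+6$ or $\deg(E/N)\ge d_4=12$. Hence $\deg N\le6$. ∎

### 2.4 Proof of Theorem 0.2 and of Theorem 0.1(1)

In genus $10$ the source and target of $\Phi$ both have dimension $45$. In Theorem 0.2, (1) implies (2) by Proposition 2.1.2, (2) implies (3) by [CU], and (3) implies (1) by Proposition 2.1.3.

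The Wahl map of a general curve of genus $10$ is bijective, by Ciliberto–Harris–Miranda [CHM]. So Theorem 0.1(1) follows from Propositions 2.1.1 and 2.1.2. ∎

## 3 A smoothness criterion

### 3.1 Set-up and statement

Let $Y\subset\mathbb P(\Lambda)$ be a smooth closed subvariety. Let $\widehat Y\subset\Lambda\setminus\{0\}$ be the cone over it, and let $\widehat T\subset\Lambda\otimes\mathcal O_Y$ be the bundle of tangent spaces to $\widehat Y$. Thus $\widehat T=T$ for $Y=G$, and $\widehat T=T_0$ for $Y=\Sigma$.

Let $\pi\colon\mathcal X\to B$ be a flat projective family of connected nodal curves over a smooth variety. Let $\mathcal L$ be a line bundle on $\mathcal X$ such that $h^0(\mathcal L_b)$ is constant. Then $\pi_*\mathcal L$ is locally free and commutes with base change.

The pairs $(b,p)$, where $p\in\Lambda\otimes H^0(\mathcal L_b)$ takes its values in $\widehat Y$, form a locally closed subscheme $\mathcal P_Y$ of the vector bundle $\Lambda\otimes\pi_*\mathcal L$. Such a $p$ is the same as a map $f\colon\mathcal X_b\to Y$ together with an isomorphism $f^*\mathcal O(1)\cong\mathcal L_b$.

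**Proposition 3.1.1.** *Let $(b,p)\in\mathcal P_Y$, with associated map $f$. Put $X=\mathcal X_b$, $L=\mathcal L_b$ and $M=\omega_X\otimes L^{-1}$. Suppose that*
$$\Lambda^\vee\otimes H^0(X,M)\longrightarrow H^0(X,f^*\widehat T^\vee\otimes M)\tag{3}$$
*is surjective. Then $\mathcal P_Y\to B$ is smooth at $(b,p)$, of relative dimension $h^0(f^*\widehat T\otimes L)$.*

### 3.2 Proof of the criterion

Let $N=(\Lambda\otimes\mathcal O_X)/f^*\widehat T$. By Serre duality, the hypothesis says that $H^1(f^*\widehat T\otimes L)\to\Lambda\otimes H^1(L)$ is injective. Equivalently,
$$\Lambda\otimes H^0(L)\longrightarrow H^0(N\otimes L)\tag{4}$$
is surjective.

Let $A'\to A$ be a small extension of Artinian local $\mathcal O_{B,b}$-algebras, with kernel $\mathbb C\epsilon$. Let $p_A$ be an $A$-point of $\mathcal P_Y$ extending $p$. By base change it lifts to some $p'\in\Lambda\otimes H^0(\mathcal X_{A'},\mathcal L)$.

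Cover $X$ by affine open sets on which $L$ is trivial. Since $\widehat Y$ is smooth, on each of them $p_A$ has a lift $p_i$ with values in $\widehat Y$. These local lifts form a torsor under the sections of $\epsilon\, f^*\widehat T\otimes L$. Hence the differences $p'-p_i$ define a global section of $\epsilon N\otimes L$.

By the surjectivity of (4), this section is the image of $\epsilon q$ for some $q\in\Lambda\otimes H^0(L)$. Then $p'-\epsilon q$ is a lift of $p_A$ with values in $\widehat Y$. This proves smoothness. The tangent space to the fibre is $H^0(f^*\widehat T\otimes L)$. ∎

**Remark 3.2.1.** Suppose that $f$ maps $X$ into $\Sigma$. By (1), $f^*T_0$ is a direct summand of $T_f$. So if (3) is surjective for $Y=G$, it is also surjective for $Y=\Sigma$.

## 4 Construction of the bundles

### 4.1 Outline of the section

For a bundle $E$ on a smooth curve, let
$$\delta(E)=\min_F\,\bigl(\operatorname{rk}F\cdot\mu(E)-\deg F\bigr),$$
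where $F$ runs over the proper non-zero subbundles. Thus $E$ is stable if and only if $\delta(E)>0$.

**Definition 4.1.1.** Let $C$ be a smooth curve and $f\colon C\to\Sigma$ a map with $f^*\mathcal O(1)\cong K_C$. The pair $(C,f)$ is *good* if

1. $\Lambda^\vee\to H^0(T_f^\vee)$ is an isomorphism;
2. $W^\vee\to H^0(E_f)$ is an isomorphism;
3. $f(C)$ contains four points in general position.

We will prove the following two results. Theorem 0.1(2) is deduced from them in Subsection 4.5.

**Proposition 4.1.2.** *There is a good pair $(C,f)$ of genus $9$ with $\delta(E_f)\ge8/3$.*

**Proposition 4.1.3.** *Let $(C,f)$ be a good pair of genus $g$. Then there is a good pair $(C',f')$ of genus $g+2$ with $\delta(E_{f'})\ge\delta(E_f)-2/3$. There is also one of genus $g+3$ with $\delta(E_{f'})\ge\delta(E_f)$.*

### 4.2 Genus nine

Let $C=\Sigma\cap\mathbb P^8$ be a general linear section, $f$ the inclusion, and $E=E_f$. By [Mu2], $C$ is a general canonical curve of genus $9$.

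**Claim 4.2.1.** *The pair $(C,f)$ is good.*

*Proof.* Let $F$ be a bundle on $\Sigma$. By the Koszul complex of $C$, the restriction $H^0(\Sigma,F)\to H^0(C,F)$ is an isomorphism provided that
$$H^{i-1}(F(-i))=H^i(F(-i))=0\qquad\text{for }1\le i\le5.\tag{5}$$

Take $F=U^\vee$ and apply Bott's theorem for $\mathrm{Sp}_6$. The highest weight of $U^\vee(-i)$, plus the half-sum of the positive roots, is $(4-i,2-i,1-i)$. This is singular for $1\le i\le4$, and for $i=5$ it gives cohomology in degree $6$ only. Since $H^0(\Sigma,U^\vee)=W^\vee$, condition 2 holds.

Take $F=T_0^\vee$, the bundle of first principal parts of $\mathcal O(1)$. We have exact sequences
$$0\to\Omega_\Sigma(1-i)\to F(-i)\to\mathcal O_\Sigma(1-i)\to0 .$$
For $i=1$ the coboundary $H^0(\mathcal O)\to H^1(\Omega_\Sigma)$ is given by the hyperplane class, and so is an isomorphism. This proves (5) for $i=1$.

For $2\le i\le5$, the Kodaira–Akizuki–Nakano theorem gives $H^j(\mathcal O(1-i))=0$ for $j\le5$, and $H^j(\Omega_\Sigma(1-i))=0$ for $j\le4$. The remaining group $H^5(\Omega_\Sigma(-4))$ is dual to $H^1$ of the tangent bundle of $\Sigma$, which vanishes.

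Finally $H^0(\Omega_\Sigma(1))=0$ by Bott's theorem, so $H^0(\Sigma,T_0^\vee)=\Lambda_0^\vee$. Condition 1 now follows from the decomposition (1).

Consider the variety of pairs formed by four linearly independent points of $\Sigma$ and a $\mathbb P^8$ through them. It is irreducible and dominates the Grassmannian of $\mathbb P^8$'s. So does the open subset on which the four points are in general position. This gives condition 3. ∎

**Claim 4.2.2.** *No $4$-dimensional subspace $S\subset W^\vee$ generates a subsheaf of $E$ of rank at most $2$.*

*Proof.* Otherwise $\bigwedge^3S$ vanishes on $C$. The elements of $\bigwedge^3S$ are decomposable, while the non-zero elements of $\sigma\wedge W^\vee$ are not. So $\bigwedge^3S$ injects into $\Lambda_0^\vee=\Lambda^\vee/(\sigma\wedge W^\vee)$.

The $5$-dimensional subspaces of $\Lambda_0^\vee$ which contain some $\bigwedge^3S$ form a family of dimension at most $8+9$. The equations of our $\mathbb P^8$ are a general point of a Grassmannian of dimension $45$, so they do not belong to this family. ∎

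*Proof of Proposition 4.1.2.* On $C$, a line bundle with at least $2$, $3$, $5$ or $7$ sections has degree at least $6$, $8$, $12$ or $14$ respectively.

By Claim 4.2.2 every quotient line bundle of $E$ has at least three sections, and hence degree at least $8$. So subbundles of rank $2$ have degree at most $8$.

Let $N\subset E$ be a line subbundle. By Claim 4.2.2 we have $h^0(N)\le2$. We apply Lemma 1.3.1 to $E/N$.

- If $E/N$ has a line subbundle with two sections, then $\deg(E/N)\ge6+8$.
- If it has none and $h^0(N)\le1$, then $h^0(\det(E/N))\ge7$, and $\deg(E/N)\ge14$.
- If it has none and $h^0(N)=2$, then $\deg(E/N)\ge12$ and $\deg N\ge6$. This is impossible, because $\deg E=16$.

Hence $\deg N\le2$. Since $\mu(E)=16/3$, we get $\delta(E)\ge8/3$. ∎

### 4.3 Rational quartics and sextics

Let $U_1,\dots,U_4\in\Sigma$ be in general position, decomposed as in (2). Let $R=\mathbb P^1$.

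**Lemma 4.3.1.** *Let $n\in\{3,4\}$. There are distinct points $r_1,\dots,r_n\in R$ and a map $\varphi\colon R\to\Sigma$ with $\varphi(r_i)=U_i$, such that*
$$H^0(R,T_\varphi^\vee(-n))=0,\qquad
E_\varphi\cong\begin{cases}\mathcal O(1)^{2}\oplus\mathcal O(2)&\text{if }n=3,\\ \mathcal O(2)^{3}&\text{if }n=4.\end{cases}$$
*In both cases $\varphi$ has degree $2n-2$.*

*Proof.* We will choose maps $\varphi_j\colon R\to\mathbb P(W_j)$, of degree $m_j\in\{1,2\}$, with $\varphi_j(r_i)=\ell_{ij}$. They correspond to line subbundles $\ell_j\cong\mathcal O(-m_j)$ of $W_j\otimes\mathcal O_R$. We let $\varphi$ be the map defined by the Lagrangian subbundle $\ell_1\oplus\ell_2\oplus\ell_3$. Then $E_\varphi=\bigoplus\mathcal O(m_j)$, and
$$T_\varphi=T'\oplus\bigoplus_{i\ne j}\textstyle\bigl(\bigwedge^2W_i\otimes\ell_j\bigr),$$
where $T'$ is the rank $4$ bundle
$$T'=W_1\otimes\ell_2\otimes\ell_3+\ell_1\otimes W_2\otimes\ell_3+\ell_1\otimes\ell_2\otimes W_3 .$$
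Since $m_j<n$, we have $\operatorname{Hom}(\ell_j,\mathcal O(-n))=0$. It remains to arrange that $\operatorname{Hom}(T',\mathcal O(-n))=0$.

*The case $n=3$.* Choose coordinates in which the $r_i$, and the $\ell_{ij}$ for each $j$, are $0,\infty,1$. Take $\varphi_1(t)=\varphi_2(t)=t$ and $\varphi_3(t)=t^2$. Then $\ell_1\otimes\ell_2\otimes W_3\cong\mathcal O(-2)^2$. The quotient of $T'$ by this subbundle is
$$\bigl((W_1/\ell_1)\otimes\ell_2\otimes\ell_3\bigr)\oplus\bigl(\ell_1\otimes(W_2/\ell_2)\otimes\ell_3\bigr)\cong\mathcal O(-2)^2 .$$
So $T'$ has no non-zero map to $\mathcal O(-3)$.

*The case $n=4$.* Let $a_j$ be the cross-ratio of $\ell_{1j},\dots,\ell_{4j}$. Choose $r_1,\dots,r_4$ with cross-ratio different from $a_1,a_2,a_3$, and embed $R$ as a plane conic.

By the theorem of Chasles, the points from which the $r_i$ are projected with cross-ratio $a_j$ fill out a smooth conic $\Gamma_j$ through the $r_i$. It is different from $R$, so it meets $R$ only in the $r_i$. Choose non-collinear points $o_j\in\Gamma_j\setminus R$ for $j=1,2,3$.

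Projection from $o_j$ gives a map $\varphi_j$ of degree $2$ with $\varphi_j(r_i)=\ell_{ij}$. Let $P_j\subset H^0(\mathcal O_R(2))$ be the corresponding pencil. Since the $o_j$ are not collinear, $P_1\cap P_2\cap P_3=0$.

Now let $\theta\colon T'\to\mathcal O(-4)$ be a homomorphism. The $j$-th summand in the definition of $T'$ is $W_j\otimes\mathcal O(-4)$, and on it $\theta$ is given by a linear form $\theta_j\in W_j^\vee$. The three summands contain $\ell_1\otimes\ell_2\otimes\ell_3\cong\mathcal O(-6)$. On this line bundle $\theta$ is a section of $\mathcal O(2)$, equal to $\varphi_j^*\theta_j\in P_j$ for every $j$. That section is therefore zero. Hence every $\theta_j$ vanishes, and $\theta=0$. ∎

### 4.4 Smoothing

*Proof of Proposition 4.1.3.* Choose $x_1,\dots,x_4\in C$ whose images are in general position. Let $n\in\{3,4\}$, and take $\varphi\colon R\to\Sigma$ as in Lemma 4.3.1, with $U_i=f(x_i)$.

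Glue $x_i$ to $r_i$ for $1\le i\le n$. We obtain a stable curve $X=C\cup R$ of genus $g'=g+n-1$, and a map $h\colon X\to\Sigma$. The line bundle $L=h^*\mathcal O(1)$ restricts to $K_C$ on $C$ and to $\mathcal O(2n-2)$ on $R$.

*Step 1: $L$ is a limit of canonical bundles.* Let $u_i$ and $v_i$ be local coordinates on $C$ at $x_i$ and on $R$ at $r_i$. The nodes of $X$ can be smoothed independently. So for any $c_1,\dots,c_n\in\mathbb C^*$ there is a smoothing $\mathcal X\to B$ over a smooth pointed curve $(B,0)$, with local parameter $t$, whose analytic equation at the $i$-th node is $u_iv_i=c_it$.

The surface $\mathcal X$ is smooth. Put $\mathcal L=\omega_{\mathcal X/B}(-R)$. Its restrictions to $C$ and to $R$ are $K_C$ and $\mathcal O(2n-2)$.

The line bundle $\mathcal O(-R)|_X$ is obtained from $\mathcal O_C(-\sum x_i)$ and $t\cdot\mathcal O_R(\sum r_i)$ by gluing the generator $u_i$ to the generator $c_it/v_i$. As the $c_i$ vary, every gluing occurs. We may therefore choose them so that $\mathcal L|_X\cong L$.

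Every section of $K_C$ extends over $R$, with $n-1$ free parameters. So $h^0(L)=g'$, and $h^0(\mathcal L_b)$ is constant. Thus Section 3 applies.

*Step 2: $h$ extends.* The bundle $M=\omega_X\otimes L^{-1}=\mathcal O(R)|_X$ restricts to $\mathcal O_C(\sum x_i)$ on $C$ and to $\mathcal O(-n)$ on $R$. Let $s\in H^0(M)$ be the restriction of the equation of $R$.

By Lemma 4.3.1 every section of $T_h^\vee\otimes M$ vanishes on $R$. Its restriction to $C$ then vanishes at the $x_i$. Since $(C,f)$ is good, it follows that
$$H^0(X,T_h^\vee\otimes M)=s\cdot H^0(C,T_f^\vee)=s\cdot\Lambda^\vee.\tag{6}$$
By Proposition 3.1.1 and Remark 3.2.1, the map $\mathcal P_\Sigma\to B$ is smooth at the point defined by $h$. After replacing $B$ by an étale neighbourhood of $0$, we may extend $h$ to a map $H\colon\mathcal X\to\Sigma$ with $H^*\mathcal O(1)\cong\mathcal L$.

Let $(C',f')$ be a general fibre. Then $C'$ is smooth of genus $g'$, and $f'^*\mathcal O(1)\cong K_{C'}$.

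*Step 3: $(C',f')$ is good.* By (6) and semicontinuity applied to $T_H^\vee(R)$, we have $h^0(T_{f'}^\vee)\le20$. Since $H^0(E_\varphi(-n))=0$, we have $h^0(E_h)\le h^0(E_f)=6$, and hence $h^0(E_{f'})\le6$.

The maps from $\Lambda^\vee$ and from $W^\vee$ to the sections of $T^\vee$ and of $U^\vee$ are injective on $X$, because they are injective on $C$. Injectivity is an open condition on $B$. This gives conditions 1 and 2.

Four general points of $C$ are smooth points of $X$, and their images are in general position. Moving them to nearby fibres gives condition 3.

*Step 4: the bound on $\delta$.* Suppose that for general $b\in B$ the bundle $E_H|_{\mathcal X_b}$ has a subbundle of rank $r$ and degree $e$. After a finite base change, take the flat limit in the relative Quot scheme. It is a subsheaf $F\subset E_h$, of rank $r$ on both components, with $\chi(F)=e+r(1-g')$.

Let $F_C\subset E_f$ and $F_R\subset E_\varphi$ be the subbundles which agree with $F$ generically. Then $F$ lies in the subsheaf of $F_C\oplus F_R$ consisting of pairs which agree at the nodes. That subsheaf has colength at least $rn$. Hence
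$$\chi(F)\le\chi(F_C)+\chi(F_R)-rn,$$
which says that $e\le\deg F_C+\deg F_R$.

Since $\mu(E_{f'})=\mu(E_f)+\mu(E_\varphi)$, we conclude that
$$\delta(E_{f'})\ge\delta(E_f)+\delta(E_\varphi).$$
Finally $\delta(E_\varphi)=-2/3$ for $n=3$, and $\delta(E_\varphi)=0$ for $n=4$. ∎

### 4.5 Proof of Theorem 0.1(2)

Let $g=9$ or $g\ge11$. We can write $g=9+2a+3b$ with $0\le a\le2$ and $b\ge0$. By Propositions 4.1.2 and 4.1.3 there is a good pair $(C,f)$ of genus $g$ with
$$\delta(E_f)\ge\frac83-\frac{2a}3>0 .$$
So $E_f$ is stable.

Put $C$ in a family of smooth curves whose base is smooth, irreducible and dominates $\mathcal M_g$. Let $\mathcal L$ be the relative canonical bundle. Then $M=\mathcal O_C$, and (3) is surjective because the pair is good. By Proposition 3.1.1 and Remark 3.2.1, the map $f\colon C\to\Sigma$ deforms to the general curve. Goodness and stability are open conditions. So we may assume that $C$ itself is general.

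It remains to compute the dimension. Apply Proposition 3.1.1 to $Y=G$ and the single curve $C$. We have
$$\chi(T_f\otimes K)=-4(2g-2)+10(g-1)=2g-2,\qquad h^1(T_f\otimes K)=h^0(T_f^\vee)=20 .$$
Thus $\mathcal P_G$ is smooth of dimension $2g+18$ at the point defined by $f$.

Let $B^0\subset B(3,K,6)$ be the open set of globally generated bundles with exactly six sections. Let $\mathcal P^0\subset\mathcal P_G$ be the open set on which the associated bundle lies in $B^0$ and has $W^\vee$ as its space of sections.

A point of $\mathcal P^0$ over $E\in B^0$ consists of isomorphisms $W^\vee\cong H^0(E)$ and $\det E\cong K$, modulo the scalar automorphisms of $E$. Hence, étale locally on $B^0$, the space $\mathcal P^0$ is a product with $\mathrm{GL}(W)/\mu_3$. The dimension of $B(3,K,6)$ at $E_f$ is therefore
$$2g+18-36=2g-18 .\qquad∎$$

## References

[BF] A. Bertram, B. Feinberg, *On stable rank two bundles with canonical determinant and many sections*, in: Algebraic geometry (Catania 1993/Barcelona 1994), Dekker, 1998, 259–269.

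[Bl] S. Bloch, *Semi-regularity and de Rham cohomology*, Invent. Math. 17 (1972), 51–66.

[CHM] C. Ciliberto, J. Harris, R. Miranda, *On the surjectivity of the Wahl map*, Duke Math. J. 57 (1988), 829–858.

[CU] F. Cukierman, D. Ulmer, *Curves of genus ten on K3 surfaces*, Compositio Math. 89 (1993), 81–90.

[EH] D. Eisenbud, J. Harris, *Limit linear series: basic theory*, Invent. Math. 85 (1986), 337–371.

[FO] G. Farkas, A. Ortega, *Higher rank Brill–Noether theory on sections of K3 surfaces*, Internat. J. Math. 23 (2012).

[FP] G. Farkas, M. Popa, *Effective divisors on $\overline{\mathcal M}_g$, curves on K3 surfaces, and the slope conjecture*, J. Algebraic Geom. 14 (2005), 241–267.

[Gi] D. Gieseker, *Stable curves and special divisors: Petri's conjecture*, Invent. Math. 66 (1982), 251–275.

[GN] I. Grzegorczyk, P. E. Newstead, *On coherent systems with fixed determinant*, Internat. J. Math. 25 (2014).

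[La] R. Lazarsfeld, *Brill–Noether–Petri without degenerations*, J. Differential Geom. 23 (1986), 299–307.

[LMN] H. Lange, V. Mercat, P. E. Newstead, *On an example of Mukai*, Glasgow Math. J. 54 (2012), 261–271.

[Ln] S. Langton, *Valuative criteria for families of vector bundles on algebraic varieties*, Ann. of Math. 101 (1975), 88–110.

[Mo] U. Morin, *Sui sistemi di piani a due a due incidenti*, Atti Ist. Veneto Sci. Lett. Arti 89 (1930), 907–926.

[Mu1] S. Mukai, *Vector bundles and Brill–Noether theory*, in: Current topics in complex algebraic geometry, MSRI Publ. 28, 1995, 145–158.

[Mu2] S. Mukai, *Curves and symmetric spaces, II*, Ann. of Math. 172 (2010), 1539–1558.

[OG1] K. G. O'Grady, *EPW-sextics: taxonomy*, Manuscripta Math. 138 (2012), 221–272.

[OG2] K. G. O'Grady, *Moduli of double EPW-sextics*, Mem. Amer. Math. Soc. 240 (2016).

[Os] B. Osserman, *Special determinants in higher-rank Brill–Noether theory*, Internat. J. Math. 24 (2013).

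[PR] K. Paranjape, S. Ramanan, *On the canonical ring of a curve*, in: Algebraic geometry and commutative algebra II, Kinokuniya, 1988, 503–516.

[Se] E. Sernesi, *On the existence of certain families of curves*, Invent. Math. 75 (1984), 25–57.

[Te] M. Teixidor i Bigas, *Rank two vector bundles with canonical determinant*, Math. Nachr. 265 (2004), 100–106.
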